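\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathtools,xspace}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant} \renewcommand{\le}{\leqslant}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\PT}{\ensuremath{\mathsf{P}}\xspace}
\newcommand{\Epi}[1]{\ensuremath{\textsc{Epi}(#1)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
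\theoremstyle{definition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title{Testing epimorphism onto any non-abelian group is \NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every finitely generated non-abelian group $H$ it is \NP-hard to decide whether a finitely presented group maps onto $H$. Since abelian targets are in \PT, this gives a \PT versus \NP-complete dichotomy for finite groups, where even the dihedral group of order $8$ was open. We obtain the same dichotomy for finite inverse monoids. For infinite inverse monoids we show that there is a non-commutative target for which the problem is in \PT, and a commutative target for which it is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

For a fixed group or inverse monoid $H$, let \Epi{H} be the problem of deciding, from a finite presentation of a group or inverse monoid respectively, whether it has a surjective homomorphism onto $H$. Our main result is the following.

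\begin{theoremx}\label{thm:A}
Let $H$ be a finitely generated group. If $H$ is abelian then \Epi{H} is in \PT, and otherwise \Epi{H} is \NP-hard. In particular, \Epi{H} is \NP-complete for every finite non-abelian group $H$.
\end{theoremx}

The abelian case is known. In the non-abelian case $H$ need not be finitely presented or residually finite, or have decidable word problem. When $H$ has a finite non-abelian quotient, hardness follows from a gap theorem whose reduction does not refer to $H$ at all.

\begin{theoremx}\label{thm:B}
There is an algorithm which, given a 3-CNF formula $\Phi$ and $d,m\in\N_+$, computes in time $(d\,\|\Phi\|^m)^{O(1)}$ a finite presentation of a group $G$ with the following properties.
\begin{enumerate}
\item[(i)] If $\Phi$ is satisfiable then $G$ maps onto the free group of rank $d$.
\item[(ii)] If $\Phi$ is unsatisfiable then every non-abelian quotient of $G$ has order at least $2^{2^m}$, and has no faithful linear representation of degree less than $2^{m/2}$ over any field.
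\end{enumerate}
\end{theoremx}

The remaining non-abelian groups, which include the infinite simple ones, have perfect derived subgroup. For them we give a second reduction, based on a theorem of Bridson, Howie, Miller and Short \cite{BHMS} on subdirect products.

The method extends to inverse monoids. The \emph{width} of an inverse monoid is the supremum of the sizes of antichains in its semilattice of idempotents. Groups and the bicyclic monoid have width $1$.

\begin{theoremx}\label{thm:C}
Let $\M$ be a finitely generated inverse monoid.
\begin{enumerate}
\item[(i)] If $\M$ is non-commutative, and either has finite width or is residually finite, then \Epi{\M} is \NP-hard.
\item[(ii)] If $\M$ is finite then \Epi{\M} is in \PT when $\M$ is commutative, and is \NP-complete otherwise.
\end{enumerate}
\end{theoremx}

Unless $\PT=\NP$, neither half of the dichotomy extends to all finitely generated inverse monoids.

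\begin{theoremx}\label{thm:D}
There exist finitely generated inverse monoids $\M_1$ and $\M_2$ such that
\begin{enumerate}
\item[(i)] $\M_1$ is non-commutative and \Epi{\M_1} is in \PT;
\item[(ii)] $\M_2$ is commutative and \Epi{\M_2} is undecidable.
\end{enumerate}
\end{theoremx}

Hardness was previously known for particular families of targets. For finite non-abelian simple groups it follows from work of Kuperberg and Samperton \cite{KS}, who prove it even for $3$-manifold groups as inputs. Elder, Shen and Wei\ss\ \cite{ESW} treat non-nilpotent dihedral groups, show that hardness passes from $H/Z(H)$ to $H$ when $H$ is finitely presented with finitely generated centre, and ask about the dihedral group of order $8$ \cite[Open question~4.1]{ESW}. Samperton and Wei\ss\ prove a dichotomy for \emph{counting} homomorphisms to a finite group. They list as open the corresponding dichotomies for the existence of a surjection and of a non-trivial homomorphism \cite[Section~1.6]{SW}. Theorem~\ref{thm:A} settles the first and Corollary~\ref{cor:nontrivial} the second. Carroll and Elder \cite{CE} began the study of inverse monoid targets by proving \NP-completeness for the bicyclic monoid, and the hardness half of their theorem is a case of Theorem~\ref{thm:C}. For upper bounds and undecidability results with group targets see \cite{ESW-vab,FL,Rem}.

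Solving systems of equations \emph{with constants} is \NP-complete over every finite non-abelian group \cite{GR}, and there are classifications for finite monoids \cite{KTT} and for promise versions \cite{LZ}. These results do not apply directly here. An epimorphism may kill the generators that were meant to act as constants, and generate the target using auxiliary ones. We therefore use generators indexed by small partial assignments, as in the Sherali--Adams hierarchy \cite{SA}, and recover a satisfying assignment from \emph{any} pair of them that fail to commute. The proof of Theorem~\ref{thm:B} is modelled on hardness proofs for finding low-rank matrices in a linear space, due to Khot and Saket \cite{KhS} and Guruswami, Ren and Tang \cite{GRT}. In our setting commutators take the place of the entries of a moment matrix, and a pattern of commuting pairs takes the place of rank.

We prove Theorem~\ref{thm:B} in Section~\ref{sec:gap} and Theorem~\ref{thm:A} in Section~\ref{sec:perfect}. Section~\ref{sec:inv} recalls what we need about inverse monoids and proves Theorem~\ref{thm:C}. The two examples for Theorem~\ref{thm:D} are in Section~\ref{sec:examples}.

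\subsubsection*{Statement on use of AI tools}
The results and the text of this paper were produced by the AI model Claude.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $[g,h]=g^{-1}h^{-1}gh$, and denote the derived subgroup of $G$ by $G'$. The size of a presentation is the number of generators plus the total length of the relations. Hardness always refers to polynomial time many-one reductions.

Throughout, $\Phi$ is a 3-CNF formula, that is, a conjunction of clauses each having one, two or three literals, and $\|\Phi\|\ge2$ is its size. A \emph{partial assignment} is a set $\tau$ of literals in the variables of $\Phi$ which contains no complementary pair, and $\var(\tau)$ is its set of variables. It is \emph{total} if $\var(\tau)$ contains every variable. Two partial assignments are \emph{compatible} if their union is a partial assignment. We say that $\tau$ \emph{falsifies} a clause if it contains the negation of each literal of the clause. Thus $\Phi$ is satisfiable if and only if some partial assignment contains a literal from every clause. Let $T_k$ be the set of partial assignments of size at most $k$.

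\section{From 3-SAT to groups without small non-abelian quotients}\label{sec:gap}

We begin with a criterion for satisfiability, which will be used again in Section~\ref{sec:inv}.

\begin{lemma}\label{lem:decode}
Let $t\ge0$, $m\ge1$ and $k=t+3m$. Suppose that $\A\subseteq T_k$ has the following properties.
\begin{enumerate}
\item[(a)] Some member of $\A$ has size at most $t$.
\item[(b)] No member of $\A$ falsifies a clause of $\Phi$.
\item[(c)] If $\tau\in\A$, $|\tau|<k$ and $x\notin\var(\tau)$, then $\tau\cup\{x\}\in\A$ or $\tau\cup\{\neg x\}\in\A$.
\item[(d)] $\A$ does not have $2^m$ pairwise incompatible members.
\end{enumerate}
Then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
For $\tau\in\A$ let $\A_\tau=\{\upsilon\in\A:\tau\subseteq\upsilon,\ |\upsilon|\le|\tau|+3\}$. Suppose that $\A_\tau$ has two incompatible members whenever $\tau\in\A$ and $|\tau|\le k-3$. Extensions of incompatible partial assignments are incompatible. So, starting from (a), we obtain inductively $2^i$ pairwise incompatible members of $\A$ of size at most $t+3i$, for $i=0,\dots,m$. This contradicts (d).

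Hence there is $\tau\in\A$ with $|\tau|\le k-3$ such that the members of $\A_\tau$ are pairwise compatible. Their union $\alpha$ is a partial assignment. Given a clause, at most three applications of (c) produce $\upsilon\in\A_\tau$ which assigns all of its variables. By (b), $\upsilon$ contains a literal of the clause, and therefore so does $\alpha$.
\end{proof}

A \emph{matching of size $r$} in a group is a list of pairs of elements $(g_1,h_1),\dots,(g_r,h_r)$ such that $g_i$ commutes with $h_j$ if and only if $i\ne j$.

\begin{lemma}\label{lem:matching}
If a group $H$ has a matching of size $r$ then $|H|\ge2^r$, and every faithful linear representation of $H$ over a field has degree at least $\sqrt r$.
\end{lemma}

\begin{proof}
The element $h_i$ centralises $\langle g_1,\dots,g_{i-1}\rangle$ but not $g_i$. So the subgroups $\langle g_1,\dots,g_i\rangle$, for $0\le i\le r$, form a strictly increasing chain. If $H$ is a group of $n\times n$ matrices then, for the same reason, $g_i$ is not in the linear span of $g_1,\dots,g_{i-1}$, and so $r\le n^2$.
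\end{proof}

Let $A$ be a finite alphabet and let $k=5m$. Define $G_m(A,\Phi)$ to be the group with generators $a_\tau$, for $a\in A$ and $\tau\in T_k$, and the following relations, in which $a,b\in A$ and all subscripts lie in $T_k$:
\begin{align}
a_\tau&=1 &&\text{if $\tau$ falsifies a clause of $\Phi$,}\tag{R1}\label{R1}\\
a_\tau&=a_{\tau\cup\{x\}}\,a_{\tau\cup\{\neg x\}} &&\text{if $|\tau|<k$ and $x\notin\var(\tau)$,}\tag{R2}\label{R2}\\
[a_\tau,b_\upsilon]&=1 &&\text{if $\tau$ and $\upsilon$ are incompatible,}\tag{R3}\label{R3}\\
[a_\tau,b_\upsilon]&=[a_{\tau'},b_{\upsilon'}] &&\text{if $\tau\cup\upsilon=\tau'\cup\upsilon'$ is a partial assignment.}\tag{R4}\label{R4}
\end{align}

\begin{lemma}\label{lem:yes}
If $\alpha$ is a total assignment satisfying $\Phi$, then
\begin{equation}\label{eq:standard}
a_\tau\mapsto\begin{cases}a&\text{if $\tau\subseteq\alpha$,}\\ 1&\text{otherwise}\end{cases}
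\end{equation}
defines an epimorphism from $G_m(A,\Phi)$ onto the free group on $A$.
\end{lemma}

\begin{proof}
No subset of $\alpha$ falsifies a clause, which gives \eqref{R1}. If $\tau\subseteq\alpha$ then exactly one of $\tau\cup\{x\}$ and $\tau\cup\{\neg x\}$ is contained in $\alpha$, and otherwise neither is. This gives \eqref{R2}. The image of $[a_\tau,b_\upsilon]$ is $[a,b]$ if $\tau\cup\upsilon\subseteq\alpha$ and is $1$ otherwise, which gives \eqref{R3} and \eqref{R4}. Finally, $a_\emptyset\mapsto a$ for every $a\in A$.
\end{proof}

\begin{proposition}\label{prop:no}
If $G_m(A,\Phi)$ has a non-abelian quotient $H$ with no matching of size $2^m$, then $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
We use the same names for the generators and their images in $H$. Since $H$ is non-abelian, we can fix $a,b\in A$ such that $[a_\tau,b_\upsilon]\ne1$ for some $\tau,\upsilon\in T_k$. Every $\pi\in T_{2k}$ can be written as $\tau\cup\upsilon$ with $\tau,\upsilon\in T_k$. Call $\pi$ \emph{active} if $[a_\tau,b_\upsilon]\ne1$. By \eqref{R4} this does not depend on the choice of $\tau$ and $\upsilon$, and by \eqref{R3} and the choice of $a,b$ some $\pi$ is active. Note that $\tau\in T_k$ is active if and only if $[a_\tau,b_\tau]\ne1$. We check that the set $\A$ of active members of $T_k$ satisfies Lemma~\ref{lem:decode} with $t=2m$.

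(a) Let $\pi\in T_{2k}$ be active of least possible size, and let $j=\lfloor|\pi|/2\rfloor$. If $\tau\subseteq\pi$ has size $j$ then $\tau,\pi\setminus\tau\in T_k$, and $a_\tau$ does not commute with $b_{\pi\setminus\tau}$. If $\upsilon\subseteq\pi$ is a different subset of size $j$, then $\tau\cup(\pi\setminus\upsilon)$ is a proper subset of $\pi$. It is therefore not active, so $a_\tau$ commutes with $b_{\pi\setminus\upsilon}$. Hence the pairs $(a_\tau,b_{\pi\setminus\tau})$ form a matching of size $\binom{|\pi|}{j}\ge2^j$. It follows that $j<m$ and $|\pi|<2m$.

(b) If $\tau\in T_k$ falsifies a clause then $a_\tau=1$ by \eqref{R1}, so $\tau$ is not active.

(c) Let $\tau\in\A$ with $|\tau|<k$ and $x\notin\var(\tau)$. As $b_\tau$ does not commute with $a_\tau$, by \eqref{R2} it fails to commute with $a_{\tau\cup\{\ell\}}$ for some $\ell\in\{x,\neg x\}$. Then $(\tau\cup\{\ell\})\cup\tau=\tau\cup\{\ell\}$ is active.

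(d) If $\tau_1,\dots,\tau_r\in\A$ are pairwise incompatible, then by \eqref{R3} the pairs $(a_{\tau_i},b_{\tau_i})$ form a matching. So $r<2^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $G=G_m(A,\Phi)$ with $|A|=d$. If $\Phi$ has $n$ variables then $|T_k|\le(2n+1)^{5m}$. There are $O(d^2|T_k|^4)$ relations, each of length at most $8$, and they can be listed in the stated time. Part (i) is Lemma~\ref{lem:yes}. Part (ii) follows from Proposition~\ref{prop:no} and Lemma~\ref{lem:matching}.
\end{proof}

Allowing $m$ to grow shows that the order of the smallest non-abelian quotient is hard to approximate even very roughly.

\begin{corollary}
Let $0<\varepsilon<1$, and suppose that not every problem in \NP can be solved in quasi-polynomial time. Then no polynomial time algorithm, given a presentation of size $N$, distinguishes groups which map onto the free group of rank $2$ from groups with no non-abelian quotient of order less than $2^{2^{(\log N)^{1-\varepsilon}}}$.
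\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:B} with $d=2$ and $m=\lceil(\log\|\Phi\|)^{1/\varepsilon}\rceil$. The reduction runs in quasi-polynomial time and $\log N=O(m^{1+\varepsilon})$, so $(\log N)^{1-\varepsilon}\le m$ when $\|\Phi\|$ is large.
\end{proof}

\section{Groups with perfect derived subgroup}\label{sec:perfect}

We first identify the targets that are left.

\begin{lemma}\label{lem:alternative}
Let $H$ be a group generated by the image of a finite alphabet $A$. If $H$ has no finite non-abelian quotient, then there is a finitely presented group $F$ generated by $A$, with $F'=F''$, such that $A\to H$ extends to an epimorphism $F\to H$.
\end{lemma}

\begin{proof}
Finitely generated metabelian groups are residually finite \cite{Hall}. So $H/H''$ is abelian, that is, $H'=H''$. For $a,b\in A$ choose a word $w_{a,b}$ in the second derived subgroup of the free group on $A$ such that $[a,b]=w_{a,b}$ in $H$. Let $F=\langle A\mid [a,b]=w_{a,b}\ (a,b\in A)\rangle$. Then $F/F''$ is abelian.
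\end{proof}

\begin{theorem}[\cite{BHMS}]\label{thm:VSP}
Let $G_1,\dots,G_n$ be finitely presented groups, $n\ge2$, and let $L\le G_1\times\dots\times G_n$. If the projection of $L$ to $G_i\times G_j$ has finite index whenever $i\ne j$, then $L$ is finitely presented.
\end{theorem}

Fix a finitely presented group $F$ with $F'=F''$ and a finite generating alphabet $A$. For a set $S$ of at most three variables, let $\Omega(S)$ be the set of partial assignments $\sigma$ with $\var(\sigma)=S$ which falsify no clause of $\Phi$. For $g\in F$ and a partial assignment $\tau$ with $\var(\tau)\subseteq S$, define $g[\tau]\in F^{\Omega(S)}$ to have coordinate $g$ at each $\sigma\supseteq\tau$ and coordinate $1$ elsewhere. Let
\[
L(S)=\big\langle a[\tau]: a\in A,\ \tau\in T_1,\ \var(\tau)\subseteq S\big\rangle\le F^{\Omega(S)}.
\]
If $\sigma,\sigma'\in\Omega(S)$ are distinct then some literal $\ell$ has $\ell\in\sigma$ and $\neg\ell\in\sigma'$. In these two coordinates $a[\{\ell\}]$ and $a[\{\neg\ell\}]$ are $(a,1)$ and $(1,a)$. So $L(S)$ projects onto each pair of factors, and is finitely presented by Theorem~\ref{thm:VSP}. (If $|\Omega(S)|\le1$ then $L(S)$ is $F$ or trivial.) Choose a finite presentation of $L(S)$ on symbols $a_\tau$ representing the listed generators $a[\tau]$. Up to renaming variables there are only finitely many possible pairs $(S,\Omega(S))$, so these presentations can be taken from a finite list which depends only on $F$ and $A$.

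Define $G_F(\Phi)$ to be the group with generators $a_\tau$, for $a\in A$ and $\tau\in T_1$, and the relations of all the groups $L(S)$. This presentation can be computed from $\Phi$ in polynomial time.

\begin{proposition}\label{prop:perfect}
If $\alpha$ is a total assignment satisfying $\Phi$, then \eqref{eq:standard} defines an epimorphism $G_F(\Phi)\to F$. If $\Phi$ is unsatisfiable then $G_F(\Phi)$ is abelian.
\end{proposition}

\begin{proof}
The restriction of $\alpha$ to $S$ lies in $\Omega(S)$, and the projection $L(S)\to F$ to this coordinate acts on the generators as \eqref{eq:standard} does. This proves the first assertion.

Write $G=G_F(\Phi)$, and let $\iota_S\colon L(S)\to G$ be the homomorphism $a[\tau]\mapsto a_\tau$. For $S\subseteq S'$, restriction $\Omega(S')\to\Omega(S)$ induces a homomorphism $F^{\Omega(S)}\to F^{\Omega(S')}$ which sends each $g[\tau]$ to $g[\tau]$. It maps $L(S)$ into $L(S')$, and following it by $\iota_{S'}$ gives $\iota_S$. For all $g,h\in F$ we have
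\begin{equation}\label{eq:comm}
\big[g[\tau],h[\upsilon]\big]=\begin{cases}[g,h][\tau\cup\upsilon]&\text{if $\tau$ and $\upsilon$ are compatible,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
If $|\tau|\le1$ then $g[\tau]\in L(S)$ for all $g\in F$. Since $F'$ is generated by commutators of elements of $F'$, induction on $|\tau|$ using \eqref{eq:comm} shows that $g[\tau]\in L(S)$ whenever $g\in F'$ and $\var(\tau)\subseteq S$. So for each $\tau\in T_3$ we have a subgroup
\[
E_\tau=\{\iota_S(g[\tau]):g\in F'\}\le G,
\]
which does not depend on the choice of $S\supseteq\var(\tau)$. These subgroups have two properties.
\begin{enumerate}
\item[(E1)] Suppose $|\var(\tau)\cup\var(\upsilon)|\le3$. Then $[E_\tau,E_\upsilon]=E_{\tau\cup\upsilon}$ if $\tau$ and $\upsilon$ are compatible, and $[E_\tau,E_\upsilon]=1$ otherwise.
\item[(E2)] Suppose $\var(\tau)\subseteq S$, and that $f\in (F')^{\Omega(S)}$ is trivial at each $\sigma\not\supseteq\tau$. Then $f\in L(S)$ and $\iota_S(f)\in\langle E_\sigma:\sigma\in\Omega(S),\ \sigma\supseteq\tau\rangle$.
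\end{enumerate}
The first follows from \eqref{eq:comm} and $F''=F'$. The second holds because $f=\prod_{\sigma\supseteq\tau}f(\sigma)[\sigma]$.

For a literal $\ell$ let $Q_\ell=\langle E_\tau:\ell\in\tau\in T_3\rangle$. By (E1) we have $E_{\{\ell,\ell',\ell''\}}=[E_{\{\ell,\ell'\}},E_{\{\ell,\ell''\}}]$, so $Q_\ell$ is already generated by the $E_\tau$ with $\ell\in\tau\in T_2$. This has two consequences. First, if $x\in\tau\in T_2$ and $\neg x\in\upsilon\in T_2$ then $\tau$ and $\upsilon$ are incompatible and together involve at most three variables. So by (E1),
\begin{equation}\label{eq:Qcommute}
[Q_x,Q_{\neg x}]=1\quad\text{for every variable $x$.}
\end{equation}
Second, $Q_\ell$ is normal in $G$. Indeed, let $\ell\in\tau\in T_2$ and $g\in F'$, let $a_\upsilon$ be a generator of $G$, and put $S=\var(\tau)\cup\var(\upsilon)$. The conjugates of $g[\tau]$ by $a[\upsilon]^{\pm1}$ satisfy the hypothesis of (E2), so their images under $\iota_S$ lie in $Q_\ell$.

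Now suppose that $G$ is non-abelian. Since $G'$ is the normal closure of a finite set, Zorn's lemma gives a normal subgroup $K$ which is maximal subject to not containing $G'$. Use bars for images in $\ol G=G/K$. Then $\ol G$ is non-abelian, and each of its non-trivial normal subgroups contains $\ol G{}'$. Some two generators $a_\tau,b_\upsilon$ do not commute in $\ol G$. By \eqref{eq:comm}, $\pi=\tau\cup\upsilon$ is a partial assignment and $\ol E_\pi\ne1$. By (E1) we have $E_\pi=[E_\pi,E_\pi]=[E_\emptyset,E_\pi]$. Hence $\ol G{}''\ne1$ and $\ol E_\emptyset\ne1$.

As $\ol G{}'$ is non-abelian, no two non-trivial normal subgroups of $\ol G$ commute. So by \eqref{eq:Qcommute} the set $\alpha=\{\ell:\ol Q_\ell\ne1\}$ is a partial assignment. Take any clause and let $S$ be its set of variables. Since $\ol E_\emptyset\ne1$, property (E2) with $\tau=\emptyset$ gives $\sigma\in\Omega(S)$ with $\ol E_\sigma\ne1$. This $\sigma$ contains a literal $\ell$ of the clause, and $E_\sigma\le Q_\ell$, so $\ell\in\alpha$. Therefore $\Phi$ is satisfiable.
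\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For abelian $H$ one computes the abelianisation of the input using Smith normal form; see \cite[Proposition~C(4)]{ESW}. Suppose that $H$ is non-abelian and generated by $d$ elements. We reduce 3-SAT to \Epi{H}.
\begin{description}
\item[Case 1] $H$ has a finite non-abelian quotient $Q$. Fix $m$ with $2^{2^m}>|Q|$, and let $G$ be given by Theorem~\ref{thm:B}. If $\Phi$ is satisfiable then $G$ maps onto $H$. If not, then $G$ does not map onto $Q$, and so does not map onto $H$.
\item[Case 2] $H$ has no such quotient. Fix $F$ as in Lemma~\ref{lem:alternative}. By Proposition~\ref{prop:perfect}, $G_F(\Phi)$ maps onto $H$ if $\Phi$ is satisfiable, and is abelian otherwise.
\end{description}
If $H$ is finite then \Epi{H} is in \NP, since the images of the generators form a certificate.
\end{proof}

\begin{corollary}\label{cor:nontrivial}
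Let $H$ be a finite group. Deciding whether a finitely presented group has a non-trivial homomorphism to $H$ is in \PT if $H$ is solvable, and is \NP-complete otherwise.
\end{corollary}

\begin{proof}
For solvable $H$, such a homomorphism exists if and only if the input maps onto a cyclic group of prime order dividing $|H|$. Otherwise let $F$ be a non-trivial perfect subgroup of $H$. The group $G_F(\Phi)$ is generated by homomorphic images of $F$, so it is perfect. By Proposition~\ref{prop:perfect} it maps onto $F$ if $\Phi$ is satisfiable, and is trivial if not. Membership in \NP is clear.
\end{proof}

\section{\NP-hardness for inverse monoids}\label{sec:inv}

We use the following standard facts, for which see \cite[Chapters~4 and~5]{Howie}. By the Wagner--Preston theorem, every inverse monoid can be realised as an inverse monoid of partial bijections of a set, acting on the right. Then $uu^{-1}$ and $u^{-1}u$ are the identity maps on the domain $\dom u$ and the image $\im u$. The inequality $u\le v$ abbreviates the equation $u=uu^{-1}v$, and says that $u$ is a restriction of $v$. An inverse monoid is a \emph{Clifford monoid} if $uu^{-1}=u^{-1}u$ for all $u$, or equivalently if its idempotents are central. It is then the disjoint union of the groups $\{u:uu^{-1}=e\}$, one for each idempotent $e$. We treat Clifford and non-Clifford targets separately.

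\subsection{Non-Clifford targets}

\begin{proposition}\label{prop:nonclifford}
Fix $d,m\in\N_+$. From $\Phi$ one can compute in polynomial time a finite presentation of an inverse monoid $\I$ with the following properties. If $\Phi$ is satisfiable then $\I$ maps onto every $d$-generated inverse monoid. If $\Phi$ is unsatisfiable then every quotient of $\I$ of width less than $2^m$ is a Clifford monoid.
\end{proposition}

\begin{proof}
Let $|A|=d$ and $k=3m$, and let $W$ be the set of words $cc^{-1}a$ with $a,c\in A^{\pm1}$. The generators of $\I$ are the letters of $A$ together with symbols $s_\tau$, for $s\in W$ and $\tau\in T_k$. The relations are the following, for all $s\in W$, $\tau,\upsilon\in T_k$, $c\in A^{\pm1}$ and $\varepsilon=\pm1$:
\begin{align}
s_\emptyset=s,\qquad s_\tau s_\tau^{-1}&=ss^{-1},\tag{M1}\label{M1}\\
s_\tau&=ss^{-1}&&\text{if $\tau$ falsifies a clause,}\tag{M2}\label{M2}\\
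s_{\tau\cup\{x\}}\,s_{\tau\cup\{\neg x\}}&\le s_\tau&&\text{if $|\tau|<k$ and $x\notin\var(\tau)$,}\tag{M3}\label{M3}\\
(s_\tau^{-1}s_\tau)(s_\upsilon^{-1}s_\upsilon)&\le ss^{-1}&&\text{if $\tau$ and $\upsilon$ are incompatible,}\tag{M4}\label{M4}\\
(ss^{-1})(s^{-1}s)&\le s_\tau^{-1}s_\tau,\tag{M5}\label{M5}\\
f\,s_\tau^{\varepsilon}&=f\,s_\tau^{\varepsilon}\,cc^{-1}&&\text{where $f=cc^{-1}s^{\varepsilon}cc^{-1}s^{-\varepsilon}$.}\tag{M6}\label{M6}
\end{align}
For partial bijections, \eqref{M6} says that if a point $p$ and its image $ps^\varepsilon$ both lie in $\dom c$, then so does $ps_\tau^\varepsilon$ whenever it is defined.

Suppose that a total assignment $\alpha$ satisfies $\Phi$, and take any inverse monoid generated by $A$. Send $s_\tau$ to $s$ if $\tau\subseteq\alpha$, and to $ss^{-1}$ otherwise. Relations \eqref{M1}, \eqref{M2} and \eqref{M5} are immediate. If $\tau\subseteq\alpha$ then the left side of \eqref{M3} is $s(ss^{-1})$ or $(ss^{-1})s$, and both are at most $s$. Otherwise both sides are $ss^{-1}$. In \eqref{M4} at least one of the two factors is $ss^{-1}$. Finally, \eqref{M6} holds because $s_\tau^\varepsilon$ is either $s^\varepsilon$ or an idempotent. So we obtain an epimorphism.

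Now suppose that $\Phi$ is unsatisfiable. Let $\J$ be a quotient of $\I$ of width less than $2^m$, realised by partial bijections.

\smallskip\noindent\emph{Step 1: $\im s\subseteq\dom s$ for all $s\in W$.}
Suppose this fails for $s$. Put $D=\dom s$, which by \eqref{M1} is the domain of every $s_\tau$, and let $\A=\{\tau\in T_k:\im s_\tau\not\subseteq D\}$. We check Lemma~\ref{lem:decode} with $t=0$. We have $\emptyset\in\A$, which is (a), and \eqref{M2} gives (b). If $s_{\tau\cup\{x\}}$ and $s_{\tau\cup\{\neg x\}}$ both map $D$ into $D$, then their product is defined on all of $D$ and maps it into $D$. By \eqref{M3} this product is $s_\tau$, so $\tau\notin\A$. This gives (c). If $\tau,\upsilon\in\A$ are incompatible then $\im s_\tau\cap\im s_\upsilon\subseteq D$ by \eqref{M4}, so neither image contains the other. Thus pairwise incompatible members of $\A$ give an antichain of idempotents $s_\tau^{-1}s_\tau$ of the same size, and (d) holds. So $\Phi$ is satisfiable, a contradiction.

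\smallskip\noindent\emph{Step 2: $\J$ is a Clifford monoid.}
Write $D_c=\dom c$ for $c\in A^{\pm1}$. Call $g\in\J$ \emph{tame} if $\dom g=\im g$, this set is an intersection of some (possibly none) of the $D_c$, and $g$ permutes $D_c\cap\dom g$ for every $c$. If $g$ and $h$ are tame then both permute $\dom g\cap\dom h$, so this is the domain of $gh$, and $gh$ is tame. The identity is tame, and so are inverses of tame elements. It therefore suffices to show that the generators are tame.

Step~1 for $s=cc^{-1}a$ says that $a$ maps $D_c\cap D_a$ into itself, for all $a,c\in A^{\pm1}$. Taking $c=a$ gives $D_{a^{-1}}\subseteq D_a$, and by symmetry $D_{a^{-1}}=D_a$. Hence $a$ and $a^{-1}$ both map $D_c\cap D_a$ into itself, and $a$ is tame. So every $s\in W$ is tame.

Let $D=\dom s=\dom s_\tau$. By \eqref{M6} with $\varepsilon=1$, the map $s_\tau$ sends $D_c\cap D$ into $D_c$ for every $c$. As $D$ is an intersection of sets $D_c$, we get $\im s_\tau\subseteq D$, and \eqref{M5} gives $\im s_\tau\supseteq D$. So $s_\tau^{-1}$ also has domain and image $D$, and by \eqref{M6} with $\varepsilon=-1$ it sends $D_c\cap D$ into $D_c$. Hence $s_\tau$ is tame.
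\end{proof}

\subsection{Clifford targets}

An epimorphism need not match up the subgroups of two Clifford monoids in a prescribed way, so we run the group construction in all of them at once.

\begin{proposition}\label{prop:clifford}
If $\M$ is a finitely generated non-commutative Clifford monoid then \Epi{\M} is \NP-hard.
\end{proposition}

\begin{proof}
Let $A$ be a finite generating set. For $B\subseteq A$ put $e_B=\prod_{a\in B}aa^{-1}$, and call $B$ \emph{closed} if it contains every $a\in A$ with $aa^{-1}\ge e_B$. If $u$ is represented by a word in which exactly the letters of $B$ occur, then $uu^{-1}=e_B$. Hence every idempotent is $e_B$ for some closed $B$, and for closed $B$ the group $H_B=\{u:uu^{-1}=e_B\}$ is generated by the elements $e_Ba$ with $a\in B$. Some $H_B$ is non-abelian, because $uv=(eu)(ev)$ for $e=uu^{-1}vv^{-1}$.

We choose a closed set $B_0$, an integer $k$, and for each closed $B$ a finitely presented group $G_B$ with generators $a_\tau$ for $a\in B$ and $\tau\in T_k$.
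\begin{description}
\item[Case 1] Some $H_{B_0}$ has a finite non-abelian quotient $Q$. Fix $m$ with $2^{2^m}>|Q|$, and let $k=5m$ and $G_B=G_m(B,\Phi)$.
\item[Case 2] No $H_B$ has such a quotient. Choose $B_0$ with $H_{B_0}$ non-abelian. Let $k=1$ and $G_B=G_{F_B}(\Phi)$, where $F_B$ is given by Lemma~\ref{lem:alternative} for the map $B\to H_B$, $a\mapsto e_Ba$.
\end{description}
In both cases Sections~\ref{sec:gap} and~\ref{sec:perfect} give the following.
\begin{enumerate}
\item[(1)] If a total assignment $\alpha$ satisfies $\Phi$, then sending $a_\tau$ to $e_Ba$ when $\tau\subseteq\alpha$, and to $e_B$ otherwise, defines a homomorphism $G_B\to H_B$.
\item[(2)] If some $G_B$ maps onto $H_{B_0}$ then $\Phi$ is satisfiable.
\end{enumerate}
Let $\I$ have generators $a_\tau$, for $a\in A$ and $\tau\in T_k$. Writing $f_a=a_\emptyset a_\emptyset^{-1}$ and $f_B=\prod_{a\in B}f_a$, its relations are
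\begin{align}
a_\tau a_\tau^{-1}=a_\tau^{-1}a_\tau&=f_a,&&\text{and $f_a$ commutes with every generator,}\tag{C1}\label{C1}\\
f_B&=f_{B'}&&\text{if $e_B=e_{B'}$ in $\M$,}\tag{C2}\label{C2}\\
f_B\,w&=f_B&&\text{if $B$ is closed and $w$ is a relator of $G_B$.}\tag{C3}\label{C3}
\end{align}
Since $A$ is fixed, this presentation can be computed in polynomial time. If a total assignment $\alpha$ satisfies $\Phi$, send $a_\tau$ to $a$ when $\tau\subseteq\alpha$ and to $aa^{-1}$ otherwise. Relations \eqref{C1} and \eqref{C2} clearly hold, and \eqref{C3} holds by (1). So $\I$ maps onto $\M$.

Conversely, let $\phi\colon\I\to\M$ be an epimorphism. Put $e=e_{B_0}$ and $B=\{a\in A:\phi(f_a)\ge e\}$. If $aa^{-1}\ge e_B$ then $f_{B\cup\{a\}}=f_B$ by \eqref{C2}, and so $\phi(f_a)\ge\phi(f_B)\ge e$. Thus $B$ is closed. For $a\in B$ the elements $e\,\phi(a_\tau)$ lie in $H_{B_0}$ by \eqref{C1}, and satisfy the relators of $G_B$ by \eqref{C3}. Any $u\in H_{B_0}$ is the image of a word in the generators of $\I$, and $e=uu^{-1}$ is the product of the $\phi(f_a)$ over the generators $a_\tau$ occurring in that word. So all of these have $a\in B$, and $u=eu$ lies in the subgroup generated by the elements $e\,\phi(a_\tau)$ with $a\in B$. Hence $G_B$ maps onto $H_{B_0}$, and $\Phi$ is satisfiable by (2).
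\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) If $\M$ is a Clifford monoid, apply Proposition~\ref{prop:clifford}. Otherwise $\M$ has a non-Clifford quotient of finite width. This is either $\M$ itself, or a finite quotient separating some $uu^{-1}$ from $u^{-1}u$. Apply Proposition~\ref{prop:nonclifford} with $d$ the number of generators of $\M$ and $2^m$ greater than this width.

(ii) The problem is in \NP, so by (i) only the commutative case remains. Then $\M$ is a union of finite groups, and inversion is the map $u\mapsto u^{q-1}$ for some fixed $q\ge2$. An epimorphism exists if and only if the input relations have a solution in $\M$ in which at most $|\M|$ selected generators take values that generate $\M$. There are polynomially many ways to select these generators and their values, and each gives a system of equations with constants over $\M$. Over a fixed finite commutative monoid which is a union of groups, solvability of such systems can be decided in polynomial time \cite{KTT}.
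\end{proof}

\section{Two exceptional inverse monoids}\label{sec:examples}

\subsection{A non-commutative target in \PT}

Let $\M_1$ consist of the following partial bijections of $\Z$: the translations, the maps $p\mapsto q$ with a one-point domain, and the empty map. Give these three kinds of element \emph{rank} $2$, $1$ and $0$ respectively. Then $\rk(gh)\le\min(\rk g,\rk h)$, with equality if $g$ or $h$ is a translation. The inverse monoid $\M_1$ is non-commutative, and is generated by the translation by $1$ together with any element of rank $1$.

By triangulating the input in the usual way (as in \cite{CE}), we may assume that it has a generating set $X$ and that every relation has the form $y=1$, $y^{-1}=z$ or $yy'=z$ with $y,y',z\in X$. A \emph{solution} is a map $X\to\M_1$ satisfying the relations.

\begin{lemma}\label{lem:rescale}
The input maps onto $\M_1$ if and only if there is a solution in which some generator is a non-identity translation and some generator has rank $1$.
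\end{lemma}

\begin{proof}
The condition is clearly necessary. Given such a solution, let $n\ge1$ be the greatest common divisor of the lengths of the generators that are translations. Define $\theta\colon\Z\to\Z$ by $\theta(ni+j)=i+Nj$ for $0\le j<n$. Choose $N$ so large that $\theta$ is injective on the finite set of points lying in the domain or image of a generator of rank $1$. Replace each translation by $ni$ with the translation by $i$, and each $p\mapsto q$ with $\theta(p)\mapsto\theta(q)$. Relations involving a translation are preserved because $\theta(p+ni)=\theta(p)+i$. By the choice of $N$, a product of two generators of rank $1$ is empty after the replacement exactly when it was empty before, so the other relations are preserved too. In the new solution the translation lengths generate $\Z$, so the generators generate $\M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
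Fix $u\in X$, and call a solution \emph{admissible} if $u$ is a non-identity translation. By Lemma~\ref{lem:rescale} it suffices to decide, for each $u$, whether some admissible solution has a generator of rank $1$. We maintain a set $C\subseteq X$ and a preorder $\preceq$ on $X$ such that, in every admissible solution,
\[
\text{no member of $C$ has rank $1$,}\qquad\text{and}\qquad y\preceq z\ \text{ implies }\ \rk y\le\rk z.
\]
Initially $C$ consists of $u$ and all $y$ for which $y=1$ is a relation. The initial preorder is the smallest one in which every generator lies below every member of $C$, each relation $y^{-1}=z$ gives $y\preceq z\preceq y$, and each relation $yy'=z$ gives $z\preceq y$ and $z\preceq y'$.

If $C=X$, answer no. Otherwise choose a maximal element $x$ of $X\setminus C$, and put
\[
U=\{y\in C:x\preceq y\},\qquad R=\{y\notin C:x\preceq y\},\qquad Z=X\setminus(U\cup R).
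\]
Then $u\in U$, and $y\preceq x$ for all $y\in R$ by maximality. So the following holds in every admissible solution.
\begin{enumerate}
\item[($*$)] If $\rk x=1$, the members of $R$ have rank $1$ and those of $U$ have rank $2$. If $\rk x=2$, all members of $U\cup R$ have rank $2$.
\end{enumerate}
Treat each $y\in U$ as a translation by an unknown $\delta_y$, and each $y\in R$ as an unknown map $p_y\mapsto q_y$. A relation whose letters all lie in $U\cup R$ is then either impossible because of the ranks, or equivalent to some homogeneous linear equations in the unknowns. Let $\Sigma$ be the system of all these equations. Since $U\cup R$ is closed upwards, every other relation is of the form $y^{-1}=z$ with $y,z\in Z$, or $yy'=z$ with $z\in Z$. We apply the first of the following cases that holds.
\begin{description}
\item[Case 1] Some relation is impossible, or $\Sigma$ implies $\delta_u=0$. By ($*$), $x$ has rank $1$ in no admissible solution. Add $x$ to $C$ and repeat.
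\item[Case 2] There is a relation $yy'=z$ with $y,y'\in U\cup R$ and $z\in Z$, such that either one of $y,y'$ is in $U$, or both are in $R$ and $\Sigma$ implies $q_y=p_{y'}$. By ($*$), $\rk z\ge\rk x$ in every admissible solution. Add $x\preceq z$, take the transitive closure, and repeat.
\item[Case 3] Otherwise, the space of rational solutions of $\Sigma$ is not contained in the hyperplane $\delta_u=0$, nor in any hyperplane $q_y=p_{y'}$ coming from a relation $yy'=z$ with $y,y'\in R$ and $z\in Z$. So it has a point outside all of them, which we may scale to be integral. Sending $Z$ to the empty map then gives an admissible solution with $\rk x=1$. Answer yes.
\end{description}
Each repetition enlarges $C$ or $\preceq$, so there are at most $|X|+|X|^2$ of them. The cases can be distinguished by Gaussian elimination over $\Q$.
\end{proof}

\subsection{An undecidable commutative target}

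We encode a form of the column-generation problem of Friedl and L\"oh \cite{FL}, whose undecidability goes back to Remeslennikov \cite{Rem}. We need the size of the matrices to be fixed, so we include a proof.

\begin{lemma}\label{lem:det}
There are $d,n\in\N_+$ and a computable sequence $(\Lambda_t)_{t\in\N}$ of $d\times d$ matrices, whose entries are integer linear forms in $x_0,\dots,x_n$, for which it is undecidable, given $t$, whether $\Lambda_t(x)\in\mathrm{GL}_d(\Z)$ for some $x\in\Z^{n+1}$.
\end{lemma}

\begin{proof}
By Matiyasevich's theorem \cite{Mat} there is $p\in\Z[t,x_1,\dots,x_n]$ for which it is undecidable, given $t\in\N$, whether $p(t,\cdot)$ has an integer zero. Every integer polynomial is, up to sign, the determinant of a matrix whose entries are integer polynomials of degree at most $1$ \cite{Val}. (Write it as the weighted sum of the paths between two vertices of an acyclic graph, and take the corresponding cofactor of $I-N$, where $N$ is the weighted adjacency matrix.) Take such a matrix for $1+3p$, substitute the value of $t$, multiply all constant terms by $x_0$, and append a diagonal block $(x_0)$. Call the result $\Lambda_t$. If $\Lambda_t(x)$ is invertible over $\Z$ then $x_0=\pm1$, and by replacing $x$ with $-x$ we may assume $x_0=1$. When $x_0=1$ the determinant is $\pm(1+3p)$, which is $\pm1$ exactly when $p=0$.
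\end{proof}

Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\Z^d$. Let $V_1,\dots,V_r$ be the subgroups $\Z\epsilon_i$ for $1\le i\le d$ and $\Z(\epsilon_i-\epsilon_1)$ for $2\le i\le d$. Let $Y$ be the finite semilattice consisting of the chains
\[
1>e>e_{i,1}>e_{i,2}>\dots>e_{i,i}>0\qquad(i\in[r]),
\]
where $e_{i,j}e_{i',j'}=0$ for $i\ne i'$. The chains have different lengths, so $Y$ has no non-trivial automorphism. Put $V(1)=V(e)=\{0\}$, $V(e_{i,j})=V_i$ and $V(0)=\Z^d$. Define $\M_2$ to be the quotient of $\Z^d\times Y$ by the congruence which identifies $(v,y)$ with $(v',y)$ when $v-v'\in V(y)$. This is a commutative inverse monoid whose semilattice of idempotents is $Y$ and whose group at $y$ is $\Z^d/V(y)$. It is generated by $Y$ and its group of units $\Z^d$.

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
Given $t$, let $\lambda_{ij}$ be the entries of $\Lambda_t$. We define an inverse monoid $\I_t$ generated by $Y$ and by symbols $u_j$, $w_{ij}$ and $z_h$, for $i,j\in[d]$ and $0\le h\le n$. The first relations say that $\I_t$ is commutative, that $Y$ multiplies as it does in $\M_2$ with the same identity, and that
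\[
u_ju_j^{-1}=1,\qquad w_{ij}w_{ij}^{-1}=z_hz_h^{-1}=e.
\]
Every idempotent of $\I_t$ is then represented by an element of $Y$. An epimorphism $\I_t\to\M_2$ is surjective on idempotents, so it induces an automorphism of $Y$, and therefore fixes $Y$.

Under any homomorphism $\I_t\to\M_2$ fixing $Y$, the $u_j$ map to the group at $1$, and the $w_{ij}$ and $z_h$ map to the group at $e$. So we may regard all of them as vectors in $\Z^d$, and a word $v$ in these symbols as an integer linear combination of these vectors. The relation $ve=e$ says that this combination is zero, and the relation $ve_{i,1}=e_{i,1}$ says that it lies in $V_i$. We complete the presentation with relations of these two kinds, expressing that
\[
z_h\in\Z\epsilon_1,\qquad w_{ij}\in\Z\epsilon_i,\qquad w_{ij}-\lambda_{ij}(z_0,\dots,z_n)\in\Z(\epsilon_i-\epsilon_1),\qquad u_j=\sum_{i=1}^dw_{ij}
\]
for all $h,i,j$. These conditions hold if and only if, for some $x\in\Z^{n+1}$, we have $z_h=x_h\epsilon_1$, $w_{ij}=\lambda_{ij}(x)\epsilon_i$, and $u_j$ is the $j$th column of $\Lambda_t(x)$. Apart from the identity, the $u_j$ are the only generators which map to units. So the homomorphism is surjective if and only if the $u_j$ generate $\Z^d$. Hence $\I_t$ maps onto $\M_2$ if and only if $\Lambda_t(x)\in\mathrm{GL}_d(\Z)$ for some $x$, which is undecidable by Lemma~\ref{lem:det}.
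\end{proof}

\end{document}
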